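\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\EE{\mathbb E}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Vp{V_{\rm per}}
\def\fh{f_{\rm hom}}
\def\Fh{F_{\rm hom}}

\title{Variational homogenization of some viscous Hamilton--Jacobi equations: a short proof by random rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braides, Dal Maso, and Le Bris have recently computed the $\Gamma$-limit of the stochastic control functionals associated with viscous Hamilton--Jacobi equations with an oscillating periodic potential. We give a short and elementary proof of their theorem, in which both bounds follow from one gluing lemma. Independent controlled trajectories are joined at deterministic times, and the mismatch at each junction is rounded to the period lattice at random and without bias. This preserves the mean displacement exactly, and increases the energy by at most a fixed constant per junction. The proof needs no blow-up, stopping times, stochastic calculus, or partial differential equations, and it applies to every bounded Borel periodic potential.

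{\bf MSC codes:} 49J45, 35B27, 35F21, 93E20

{\bf Keywords:} Homogenization, $\Gamma$-convergence, stochastic control, subadditivity
\end{abstract}

\section{Introduction}
This note concerns the variational problem that underlies the viscous Hamilton--Jacobi equation
\begin{equation}\label{HJ}
\lambda U_\e(x)-\frac\e2\Delta U_\e(x)+\frac12|\nabla U_\e(x)|^2-\Vp\Big(\frac x\e\Big)=\psi(x),\qquad x\in\R^d,
\end{equation}
where $\lambda>0$ and $\Vp$ is periodic. For Lipschitz data, the limit of $U_\e$ as $\e\to0$ solves a first-order equation whose Hamiltonian $H_{\rm hom}$ is determined by a cell problem (see \cite{Evans}, and \cite{LS,KRV,AT} for random media).

The function $U_\e$ is also the value of a stochastic control problem \cite{FS}, in which a Brownian motion $B$ is steered by an adapted process $v$. If we leave out the discount factor and the datum $\psi$, the cost on a time interval $(a,b)$ is
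\begin{equation}\label{cost}
\int_a^b\EE\Big(\frac12|\dot v(t)|^2+\Vp\Big(\frac{\sqrt\e B_t+v(t)}\e\Big)\Big)dt.
\end{equation}
Braides, Dal Maso, and Le Bris \cite{BDL} let the Brownian motion and the filtration vary together with $v$. Their main result \cite[Theorem 2.2]{BDL} states that the functionals \eqref{cost} $\Gamma$-converge to a deterministic integral $\int_a^b\fh(\dot v)\,dt$, with $\fh$ given by an asymptotic formula. From it they derive a half-line version, a stability result for defects, and the identity $H_{\rm hom}=\fh^*$. Our purpose is to give a simpler proof of the $\Gamma$-convergence theorem; for these consequences we refer to their paper.

In \cite{BDL} the lower bound is obtained by blow-up and a modification of boundary values. For the upper bound, independent almost minimizers are concatenated, and each one is started when the trajectory happens to come close to the right point of the torus. This calls for stopping times, the strong Markov property, a hitting-time estimate, and the continuity of $\Vp$. The construction is made first for affine targets, then for piecewise-affine ones, and is extended by density.

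\smallskip
Our observation is that there is no need to wait. We start the next almost minimizer at once, although it is then displaced by some random vector $y$. By periodicity this is harmless if $y\in\Z^d$. We therefore move $y$ to a nearby lattice point, by adding a constant velocity $\theta$ during one unit of time. We choose
\begin{equation}\label{round}
\theta=\lfloor y+U\rfloor-y,\qquad U\hbox{ independent and uniformly distributed on }[0,1)^d,
\end{equation}
where the integer part is taken componentwise. Then $\theta$ is bounded and has conditional mean zero. Hence it does not alter the mean displacement, and it produces no cross term in the kinetic energy. It follows that the minimal energy is subadditive up to a constant. This gives the existence and convexity of the limit in the asymptotic formula, and the lower bound. The same construction gives a recovery sequence directly for any target in $H^1$.

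Several of the ingredients are known. The concatenation of independent copies, and the change of variables in Section \ref{lower}, are taken from \cite{BDL}. Fekete's subadditivity argument \cite{Fekete} is classical in homogenization. It is used with additive errors for periodic first-order problems in \cite{Burago,TY}, and for viscous equations subadditivity is exploited at the level of subsolutions in \cite{AT}. Effective Lagrangians defined by diffusions with prescribed mean drift appear in \cite{KRV}. The closest result to our gluing lemma is due to Park \cite[Section 3]{Park}, who proves subadditivity up to a constant for an action on $L^2$-valued curves with prescribed mean endpoints. That problem has no Brownian motion, and the proof compresses time to make room for connecting paths, one of which restores the mean. Formula \eqref{round} is the stochastic rounding of numerical analysis \cite{Forsythe,Croci}. What we add is its use for gluing controlled diffusions.

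\smallskip
The plan is the following. Section \ref{statement} fixes the setting and states the theorem. In Section \ref{construction} we prove the gluing lemma and deduce the properties of $\fh$. Sections \ref{lower} and \ref{upper} contain the lower and the upper bound. Section \ref{related} records two complements that are not used in the proof, and the Appendix recalls why independent copies can be found on the given probability space.

\section{Statement of the $\Gamma$-convergence theorem}\label{statement}
Let $\Vp\colon\R^d\to\R$ be a bounded, $\Z^d$-periodic Borel function, and set
$$
M:=\sup|\Vp|,\qquad C:=d+2M.
$$
We fix $0\le a<b<+\infty$ and a probability space $(\Omega,\mathcal F,P)$ that carries a Brownian motion. Brownian motions are standard, $d$-dimensional, and vanish at time $0$. As usual, we identify $H^1((a,b);L^2(\Omega;\R^d))$ with $L^2(\Omega;H^1((a,b);\R^d))$, so that its elements have continuous paths on $[a,b]$.

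A triplet $(v,\mathcal F_t,B_t)$ is {\em admissible} on $(a,b)$ if $\{\mathcal F_t\}_{t\ge0}$ is a filtration, $B$ is an $\mathcal F_t$-Brownian motion, and $v\in H^1((a,b);L^2(\Omega;\R^d))$ is adapted to $\mathcal F_t$. Following the convention of stochastic control, this includes the independence from $\mathcal F_t$ of the increments of $B$ after time $t$ (see Remark \ref{anticip} for the case in which this is not required). For such a triplet, $F_\e(v,\mathcal F_t,B_t)$ denotes the energy \eqref{cost}.

The filtration does not appear in \eqref{cost}, and can be eliminated. A Brownian motion $B$ and a function $v\in H^1((a,b);L^2(\Omega;\R^d))$ belong to an admissible triplet if and only if
\begin{equation}\label{adm}
\{B_{t+s}-B_t\}_{s\ge0}\ \hbox{ is independent of }\ \big(B|_{[0,t]},v|_{[a,t]}\big)\quad\hbox{for every }t\in[a,b].
\end{equation}
Indeed, \eqref{adm} is clearly necessary, and when it holds we may take the filtration generated by $B$ and $v$. We then call $(v,B)$ an {\em admissible pair}, and write $F_\e(v,B;(a,b))$ for its energy.

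For $T>0$ and $x\in\R^d$ let
$$
m(T,x):=\inf\big\{F_1(w,B;(0,T)):\ (w,B)\hbox{ admissible on }(0,T),\ \EE(w(T)-w(0))=x\big\}.
$$
Note that $w(0)$ is free, and may be random. Testing with $w(t)=tx/T$ we get
\begin{equation}\label{bounds}
-MT\le m(T,x)\le\frac{|x|^2}{2T}+MT.
\end{equation}
The homogenized Lagrangian and the limit functional of \cite{BDL} are
\begin{equation}\label{fhom}
\fh(\xi):=\liminf_{T\to+\infty}\frac{m(T,T\xi)}T,\qquad \Fh(v):=\int_a^b\fh(\dot v(t))\,dt,
\end{equation}
and by \eqref{bounds} we have $-M\le\fh(\xi)\le\frac12|\xi|^2+M$.

\begin{definition}[convergence, {\cite[Definition 2.1]{BDL}}]\label{conv}
Let $v_k\in H^1((a,b);L^2(\Omega;\R^d))$ and $v\in H^1((a,b);\R^d)$. The notation $v_k\to v$ means that each subsequence of $v_k$ has a further subsequence converging weakly in $H^1((a,b);L^2(\Omega;\R^d))$ to some $\widehat v$ with $\EE(\widehat v(t))=v(t)$ for all $t$.
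\end{definition}

The space $H^1((a,b);L^2(\Omega;\R^d))$ is a Hilbert space, on which $u\mapsto\EE(u(t))$ is linear and continuous. Therefore $v_k\to v$ if and only if
\begin{equation}\label{conv2}
v_k\hbox{ is bounded in }H^1((a,b);L^2(\Omega;\R^d))\quad\hbox{and}\quad\EE(v_k(t))\to v(t)\hbox{ for all }t\in[a,b].
\end{equation}

\begin{theorem}\label{main}
Let $\e_k\to0^+$ and $v\in H^1((a,b);\R^d)$. Then

\smallskip
{\rm(i)} all admissible triplets $(v_k,\mathcal F^k_t,B^k_t)$ with $v_k\to v$ satisfy
$$
\Fh(v)\le\liminf_{k\to+\infty}F_{\e_k}(v_k,\mathcal F^k_t,B^k_t);
$$

{\rm(ii)} there are admissible triplets $(v_k,\mathcal F^k_t,B^k_t)$ with $v_k\to v$ and
$$
\limsup_{k\to+\infty}F_{\e_k}(v_k,\mathcal F^k_t,B^k_t)\le\Fh(v).
$$
\end{theorem}

This is \cite[Theorem 2.2]{BDL}, with no continuity assumption on $\Vp$.

\section{Construction of test functions}\label{construction}
The following lemma builds a control whose mean passes through prescribed points.

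\begin{lemma}[gluing]\label{glue}
Let $0\le t_0<\dots<t_N$ with $T_j:=t_j-t_{j-1}\ge1$, and let $x_0,\dots,x_N\in\R^d$. There is an admissible pair $(w,B)$ on $(t_0,t_N)$ such that $w(t_0)=x_0$, $\EE(w(t_j))=x_j$ for all $j$, and
\begin{equation}\label{glueest}
F_1(w,B;(t_0,t_N))\le\sum_{j=1}^N\big(m(T_j,x_j-x_{j-1})+C\big).
\end{equation}
\end{lemma}

\begin{proof}
For $j=1,\dots,N$ choose an admissible pair $(w^j,B^j)$ on $(0,T_j)$ with
$$
\EE(w^j(T_j)-w^j(0))=x_j-x_{j-1},\qquad F_1(w^j,B^j;(0,T_j))\le m(T_j,x_j-x_{j-1})+\tfrac12.
$$
Let $B^0$ be a Brownian motion, and let $U_1,\dots,U_N$ be uniformly distributed on $[0,1)^d$. We may assume that the $N$ pairs, $B^0$, and the $U_j$ are mutually independent (see Proposition~\ref{copies}).

Set $B=B^0$ on $[0,t_0]$ and $w(t_0)=x_0$. Once $B$ and $w$ are defined up to time $t_{j-1}$, let
$$
y_j:=B_{t_{j-1}}+w(t_{j-1})-w^j(0),\qquad\theta_j:=\lfloor y_j+U_j\rfloor-y_j,
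$$
and for $0\le s\le T_j$ define
\begin{align*}
B_{t_{j-1}+s}&:=B_{t_{j-1}}+B^j_s,\\
w(t_{j-1}+s)&:=w(t_{j-1})+w^j(s)-w^j(0)+\min\{s,1\}\,\theta_j.
\end{align*}
When $j=N$ the first formula is used for all $s\ge0$. The components of $\theta_j$ lie in $(-1,1)$, so that $|\theta_j|^2\le d$ and $w\in H^1((t_0,t_N);L^2(\Omega;\R^d))$.

\smallskip
{\em Admissibility.} The process $B$ is a Brownian motion, because it concatenates independent Brownian motions at deterministic times. Let $t=t_{j-1}+s$ with $0\le s\le T_j$. Up to time $t$, the pair $(w,B)$ is a function of $B^0$, of $U_1,\dots,U_j$, of the pairs $(w^i,B^i)$ with $i<j$, and of $(w^j,B^j)|_{[0,s]}$. The increments of $B$ after time $t$ are a function of the increments of $B^j$ after time $s$ and of the $B^i$ with $i>j$. These two families are independent, since $(w^j,B^j)$ is admissible. This proves \eqref{adm}.

\smallskip
{\em Means.} The variable $U_j$ is independent of $(y_j,w^j)$, and $\int_0^1\lfloor y+u\rfloor\,du=y$ for every $y\in\R$. Hence
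\begin{equation}\label{unbiased}
\EE(\theta_j\,|\,y_j,w^j)=0.
\end{equation}
In particular $\EE(\theta_j)=0$, so that $\EE(w(t_j)-w(t_{j-1}))=x_j-x_{j-1}$, and $\EE(w(t_j))=x_j$ for all $j$.

\smallskip
{\em Energy.} We have
$$
\int_{t_{j-1}}^{t_j}\EE(|\dot w|^2)\,dt=\int_0^{T_j}\EE(|\dot w^j|^2)\,ds+2\,\EE\big(\langle\theta_j,w^j(1)-w^j(0)\rangle\big)+\EE(|\theta_j|^2).
$$
On the right-hand side the second term vanishes by \eqref{unbiased}, and the third is at most $d$. Moreover,
$$
B_{t_{j-1}+s}+w(t_{j-1}+s)=B^j_s+w^j(s)+\lfloor y_j+U_j\rfloor\qquad\hbox{for }1\le s\le T_j.
$$
By periodicity, the potential terms of the two pairs can thus differ only for $0\le s<1$, and there by at most $2M$. Therefore
$$
F_1(w,B;(t_{j-1},t_j))\le F_1(w^j,B^j;(0,T_j))+\tfrac d2+2M\le m(T_j,x_j-x_{j-1})+C,
$$
and \eqref{glueest} follows by summing over $j$.
\end{proof}

\begin{proposition}[the homogenized Lagrangian]\label{prop}
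The lower limit in \eqref{fhom} is a limit, the function $\fh$ is convex and continuous, and
\begin{equation}\label{key}
m(T,T\xi)\ge T\fh(\xi)-C\qquad\hbox{for all }T\ge1\hbox{ and }\xi\in\R^d.
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{glue} with $t_0=0$ gives
\begin{equation}\label{sub}
m\Big(\sum_jT_j,\sum_jz_j\Big)\le\sum_j\big(m(T_j,z_j)+C\big)
\end{equation}
for all finite families $T_j\ge1$ and $z_j\in\R^d$. Fix $T\ge1$, and write $S\ge T+1$ as $S=NT+R$ with $N\in\mathbb N$ and $1\le R<T+1$. By \eqref{sub} and \eqref{bounds},
$$
m(S,S\xi)\le N\big(m(T,T\xi)+C\big)+R\big(\tfrac12|\xi|^2+M\big)+C,
$$
whence
$$
\fh(\xi)\le\limsup_{S\to+\infty}\frac{m(S,S\xi)}S\le\frac{m(T,T\xi)+C}T.
$$
This proves \eqref{key}, and the lower limit as $T\to+\infty$ shows that the limit exists. Next, for $\xi,\zeta\in\R^d$, $\sigma\in(0,1)$, and $T$ large, \eqref{sub} gives
$$
m\big(T,T(\sigma\xi+(1-\sigma)\zeta)\big)\le m(\sigma T,\sigma T\xi)+m\big((1-\sigma)T,(1-\sigma)T\zeta\big)+2C.
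$$
Dividing by $T$ and letting $T\to+\infty$, we see that $\fh$ is convex. Being finite, it is also continuous.
\end{proof}

\section{Lower bound}\label{lower}
In this section and in the next one, given $v\in H^1((a,b);\R^d)$ and $N\in\mathbb N$, we write
\begin{equation}\label{grid}
h:=\frac{b-a}N,\qquad t_j:=a+jh,\qquad\xi_j:=\frac{v(t_j)-v(t_{j-1})}h.
\end{equation}

\begin{proof}[Proof of Theorem {\rm\ref{main}(i)}]
Let $(u,B)$ be any admissible pair on $(a,b)$, and let $a\le s<t\le b$ with $T:=(t-s)/\e\ge1$. The pair
$$
w(r):=\frac{u(s+\e r)+\sqrt\e B_s}\e,\qquad\widehat B_r:=\frac{B_{s+\e r}-B_s}{\sqrt\e}
$$
is admissible on $(0,T)$, with the filtration $\mathcal F_{s+\e r}$. It satisfies $\dot w(r)=\dot u(s+\e r)$ and $\widehat B_r+w(r)=(\sqrt\e B_{s+\e r}+u(s+\e r))/\e$. Hence $F_\e(u,B;(s,t))=\e F_1(w,\widehat B;(0,T))$, and by \eqref{key}
\begin{equation}\label{local}
F_\e(u,B;(s,t))\ge\e\,m\Big(T,\frac{\EE(u(t)-u(s))}\e\Big)\ge(t-s)\fh\Big(\frac{\EE(u(t)-u(s))}{t-s}\Big)-C\e.
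\end{equation}

Now fix $N$. For $k$ so large that $\e_k\le h$, we apply \eqref{local} to $(v_k,B^k)$ on each interval $(t_{j-1},t_j)$ and add up. By \eqref{conv2} and the continuity of $\fh$,
$$
\liminf_{k\to+\infty}F_{\e_k}(v_k,\mathcal F^k_t,B^k_t)\ge\sum_{j=1}^Nh\fh(\xi_j)=\int_a^b\fh(\xi^N(t))\,dt,
$$
where $\xi^N:=\xi_j$ on $[t_{j-1},t_j)$. As $N\to+\infty$, $\xi^N(t)\to\dot v(t)$ at each point of differentiability of $v$, hence almost everywhere. Since $\fh$ is continuous and bounded below, Fatou's lemma gives the claim.
\end{proof}

\section{Upper bound}\label{upper}

\begin{proof}[Proof of Theorem {\rm\ref{main}(ii)}]
Fix $N$ and use the notation \eqref{grid}. For $\e\le h$, let $(w,B)$ be given by Lemma \ref{glue} for the times $t_j/\e$ and the points $v(t_j)/\e$. The pair
$$
v^{N,\e}(t):=\e\,w(t/\e),\qquad B^{N,\e}_t:=\sqrt\e\,B_{t/\e}
$$
is admissible on $(a,b)$, with $v^{N,\e}(a)=v(a)$ and $\EE(v^{N,\e}(t_j))=v(t_j)$ for all $j$. Moreover,
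$$
F_\e(v^{N,\e},B^{N,\e};(a,b))=\e F_1\big(w,B;(\tfrac a\e,\tfrac b\e)\big)\le\sum_{j=1}^N\e\,m\Big(\frac h\e,\frac h\e\xi_j\Big)+NC\e.
$$
By Proposition \ref{prop}, as $\e\to0$ the right-hand side tends to $\sum_jh\fh(\xi_j)$, which is at most $\Fh(v)$ by Jensen's inequality. So there is $\delta_N\in(0,h]$ such that
\begin{equation}\label{up}
F_\e(v^{N,\e},B^{N,\e};(a,b))\le\Fh(v)+\frac1N\qquad\hbox{for }\e\le\delta_N.
\end{equation}

For $k$ large, let $N_k$ be the largest $N\le k$ with $\e_k\le\delta_N$; then $N_k\to+\infty$. We take $v_k:=v^{N_k,\e_k}$, $B^k:=B^{N_k,\e_k}$, and the filtration that they generate. The inequality in (ii) follows from \eqref{up}, and it remains to check \eqref{conv2}.

Since $\Fh(v)<+\infty$ and $\Vp\ge-M$, by \eqref{up} there is $L$ such that $\int_a^b\EE(|\dot v_k|^2)\,dt\le L^2$ for all these $k$. As $v_k(a)=v(a)$, the sequence $v_k$ is bounded in $H^1((a,b);L^2(\Omega;\R^d))$. Furthermore,
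$$
|\EE(v_k(t))-\EE(v_k(s))|\le L|t-s|^{1/2},
$$
and $\EE(v_k)$ agrees with the continuous function $v$ on a grid of step $(b-a)/N_k\to0$. Hence $\EE(v_k(t))\to v(t)$ for every $t\in[a,b]$.
\end{proof}

\section{Related results}\label{related}
The first complement concerns the meaning of admissibility, and the second the speed of convergence in \eqref{fhom}.

\begin{remark}[anticipating controls]\label{anticip}\rm
In \cite{BDL} the Brownian motion is said to be adapted to $\mathcal F_t$, which we have read in the control-theoretic sense. If only measurability is required, the choice $\mathcal F_t=\mathcal F$ is allowed and condition \eqref{adm} disappears, both in the theorem and in the definition of $\fh$. The proof above remains valid: one simply omits the verifications of \eqref{adm}. Theorem \ref{main} thus holds under either reading.
\end{remark}

\begin{remark}[error in the asymptotic formula]\rm
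For all $T\ge1$ and $\xi\in\R^d$ we have
$$
0\le\fh(\xi)-\frac{m(T,T\xi)}T\le\frac{d+2M}T.
$$
The second inequality is \eqref{key}. For the first, note that a convex combination of the laws of two admissible pairs is again the law of an admissible pair. Indeed, in \eqref{adm} the future increments have the same distribution under both laws, and the new law can be realized on $\Omega$ as in the Appendix. Energy and mean displacement are affine in the law, so $m(T,\cdot)$ is convex. Now cut a competitor for $m(NT,NT\xi)$ into $N$ pieces of length $T$. The first inequality in \eqref{local}, with $\e=1$, and convexity give $m(NT,NT\xi)\ge N\,m(T,T\xi)$. It suffices to divide by $NT$ and let $N\to+\infty$.
\end{remark}

\section{Appendix: independent copies}
The following standard fact shows that $\Omega$ need not be enlarged.

\begin{proposition}\label{copies}
Let $(w^j,B^j)$ be admissible pairs on $(0,T_j)$, $j=1,\dots,N$. On $(\Omega,\mathcal F,P)$ there exist copies in law of these pairs, a Brownian motion, and $N$ uniform variables on $[0,1)^d$, all mutually independent. Each copy is admissible, and has the same energy and mean displacement as the original pair.
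\end{proposition}

\begin{proof}
Every Borel probability measure on a complete separable metric space is the image of the Lebesgue measure on $[0,1]$ under a Borel map \cite[Lemma 3.22]{Kallenberg}. The space $\Omega$ carries a uniform variable on $[0,1]$, since it carries a Gaussian one. Hence every such measure is the law of a random variable on $\Omega$. We apply this to the product of the laws of the pairs, on $H^1((0,T_j);\R^d)\times C([0,+\infty);\R^d)$, of the Wiener measure, and of $N$ uniform laws. Condition \eqref{adm}, the energy, and the mean displacement depend only on the law of a pair.
\end{proof}

\end{document}
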